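# Charge-based silicon quantum computing on incomplete and uncalibrated implanted arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a control and readout scheme for implanted Si:P charge qubits which needs no knowledge of the outcome of implantation. Sites may be missing at unknown positions. The detunings, tunnel splittings, gate responses and always-on Coulomb couplings of the remaining qubits are unknown within arbitrarily wide bounds. A fixed number of shared lines drives the array, and one qubit is read out. For a two-level model with finite-range coupling and no decoherence, we prove that a device-independent waveform executes any circuit whenever the readout qubit is connected to enough working sites. The critical yield is exactly the site percolation threshold. With several sites per lattice cell any positive yield suffices, and a circuit of $g$ gates on $n$ qubits takes time $O((ng)^{1+\eta})$ for every $\eta>0$. At a site yield of 50%, an array with 58 lines and one working readout qubit is a functional processor with probability above 99%, for every $n$.

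## I. INTRODUCTION

Donors in silicon are attractive qubits because they can be introduced with the tools of the semiconductor industry [1]. In the charge-based architecture [2,3] the logical states are the two positions of an electron shared by a pair of phosphorus donors. A barrier ($B$) gate controls tunnelling, a symmetry ($S$) gate controls detuning, and single-electron transistors (SETs) read the position.

Dzurak *et al.* [3] developed counted single-ion implantation for this architecture and identified two obstacles to scaling it. An unsteered beam places one donor on each side of a qubit only half of the time, so large arrays were expected to need a steered ion for every site. Straggle also makes every pair different, so every qubit was to be calibrated. Detection confidence has since reached 99.85% and beyond [4,5], but neither obstacle has gone. At the doping yield of 98.1% reported for 14 keV phosphorus [5], a hundred pairs are all complete with probability about 2%. Valley interference makes the tunnel splitting sensitive to displacements of a single lattice site [6].

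Existing remedies require information about the individual chip. Defective lattices support universal and even fault-tolerant computation if the defects are located and qubits are addressed separately [7,8]. Globally controlled processors dispense with separate addressing, but are designed for complete lattices with specified parameters [9–11]. Aiudi *et al.* [12] compensate disorder in such a processor with pulses optimised for one measured sample. Le *et al.* [13] numerically obtain individually addressed gates that tolerate coupling uncertainties of a few per cent. Closest to our aim, Vollbrecht, Solano and Cirac [14] compute on an optical lattice with unknown defects and no addressing. Their operations are exact and uniform, and they refill vacancies by moving atoms. Implanted donors offer neither resource.

Here we show that an implanted array can compute without steering each ion, locating the defects or calibrating the qubits. Section II gives the model and the results. Sections III and IV construct one- and two-qubit operations that do not depend on the unknown parameters. Section V uses them to address a register whose physical location is never learned, and Sec. VI discusses the limits of the model.

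## II. IMPLANTED ARRAYS UNDER SHARED CONTROL

The array has $N$ sites, divided by the lithography into $q$ classes. Site $j$ belongs to class $c(j)$. One line carries the $S$-gate bias $u\in[-1,1]$ to all sites. Each class has a $B$-gate line $b_c\in[0,1]$, and at most one $b_c$ is non-zero at a time. Waveforms are piecewise smooth.

A site is either *working*, and holds a charge qubit, or *inert*, and only contributes to the potentials seen by the others. With Pauli operators $X_j,Y_j,Z_j$ in the localised basis, the Hamiltonian of the working sites is ($\hbar=1$)

$$
H=\tfrac12\sum_j\big[\delta_j(u,b)Z_j+\Delta_j(u,b)X_j\big]+\tfrac12\sum_{j<l}J_{jl}Z_jZ_l .\tag{1}
$$

A pair with $J_{jl}\ne0$ is a *bond*. The operator does not know the working sites, the functions $\delta_j,\Delta_j$, or the couplings and their signs. Only a number $\rho\ge2$ is known for which the following hold.

* **(A1)** $\Delta_j=0$ when $b_{c(j)}=0$, and $\Delta_j\ge1/\rho$ when $b_{c(j)}=1$.
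* **(A2)** At $u=\pm1$ and for all $b$, $\ \pm\delta_j\ge1/\rho+\sum_l|J_{jl}|$.
* **(A3)** Derivatives of $\delta_j$ and $\Delta_j$ of order $\nu\ge0$ are bounded by $\nu!\,\rho^{\nu+1}$. Every bond has $|J_{jl}|\ge1/\rho$.
* **(A4)** No bond lies within a class, and no site has two bonds into the same class.

Thus the $B$-gate can open and close the barrier, and the $S$-gate can push the electron to either side. The signs in (A1) and (A2) only fix the labelling and phases of the basis. Nonlinear gate response and capacitive crosstalk are allowed.

One working qubit $A$, the *head*, has a class of its own and a SET which measures $Z_A$ while all barriers are closed. Measurement outcomes are fed back only to reset the register at the start. We consider circuits of $g\ge n$ one- and two-qubit gates on $n$ qubits, with input $|0\cdots0\rangle$ and readout in the localised basis. Error means total variation distance between output distributions. Durations exclude the measurements.

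**Theorem 1.** *Let the head be bonded to a single site $P$. Let $M$ be the size of the connected cluster containing $P$ once the head is removed. For every circuit and $\varepsilon>0$ there is a random waveform which runs the circuit with error at most $\varepsilon$ on every array with $M\ge2(n+1)^2/\varepsilon$. Its distribution depends only on the circuit and on $q,\rho,N,\varepsilon$. Its duration is polynomial in $g,q,\rho,N$ and $1/\varepsilon$.*

This determines the critical yield. Take a periodic two-dimensional lattice on which sites work independently with probability $p$ and working neighbours are bonded. Let $p_c$ be its site percolation threshold [15].

For $p>p_c$, the site $P$ belongs to an infinite cluster with a fixed positive probability. A patch of $O(n^4/\varepsilon^2)$ sites around $P$ then satisfies the theorem. For $p<p_c$, the probability that the head is connected to $n$ qubits tends to zero, and all other qubits evolve independently of it. No protocol, with or without a defect map, then gives the head an $n$-qubit register.

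For example, the square lattice with both axial and diagonal neighbours has $p_c<1/2$ [16], and coordinates modulo 3 give nine admissible classes. The 50% yield of Ref. [3] is therefore already supercritical, using eleven lines in total.

A second layout is deterministic, faster, and works at any yield. Take square-lattice cells $(x_1,x_2)$ with $0\le x_1,x_2\le L=2n+2$, each containing $k$ numbered sites. Site $i$ of a cell has class $(x_1+3x_2\bmod8,\ i)$. Working sites in the same or adjacent cells are bonded, and the head is bonded to those in cell $(0,0)$. This satisfies (A4) and uses $8k+2$ lines. A cell is *occupied* if it has a working site.

**Theorem 2.** *For every $\eta>0$ and $k$ there is a constant $C$ with the following property. For every circuit and $\varepsilon>0$, a single waveform of duration at most*

$$
C\rho^{C}\,ng\,(ng/\varepsilon)^{\eta}\tag{2}
$$

*runs the circuit with error at most $\varepsilon$ on every array in which adjacent occupied cells join $(0,0)$ to a side $x_1=L$ or $x_2=L$. If sites work independently with probability $p$, and $w=(1-p)^k<1/8$, this event has probability at least*

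$$
1-\frac{w}{(1-8w)^2}.\tag{3}
$$

For $p=1/2$ and $k=7$ the bound (3) exceeds 99.1%. For $p=0.981^2$ and $k=2$ it exceeds 99.8%. Neither figure depends on $n$.

## III. OPERATION OF UNCALIBRATED QUBITS

Suppose that only the barriers of class $c$ are operated. The other classes then have conserved values $Z_l=z_l$. By (A4), the qubits of class $c$ evolve independently in the fields

$$
\mathbf h(u,b)=\Big(\Delta_j,\ 0,\ \delta_j+\sum_lJ_{jl}z_l\Big).
$$

This decomposition is also used in Ref. [13]. We seek waveforms whose effect depends neither on $j$ nor on the $z_l$.

Write $R(\mathbf v)=e^{-i\mathbf v\cdot\boldsymbol\sigma/2}$. A family $U(\tau)\in SU(2)$, possibly depending on the qubit, is called *efficient* if the following holds. For every $\eta>0$ there is a $C$ such that one waveform of duration at most $C(\rho+|\tau|)^C\varepsilon^{-\eta}$ produces $U(\tau)$ to within $\varepsilon$ in operator norm, for all admissible qubits and all $z_l$. Both signs of $\tau$ are included.

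We first reverse the natural evolution, using the adiabatic theorem to all orders [17] in the following form. Let $\mathbf h(s)$ be a smooth path with $|\mathbf h|\ge1/\rho$, whose derivatives are bounded by polynomials in $\rho$ and all vanish at both ends. Traverse it in time $T$. For each $\nu$, the propagator is then within $C_\nu\rho^{C_\nu}T^{-\nu}$ of an element of $SU(2)$ that rotates the initial field direction into the final one.

By (A1)–(A3), the theorem applies to each leg of the path

$$
(u,b_c):\quad(1,0)\to(1,1)\to(-1,1)\to(-1,0),
$$

when the legs are started and stopped smoothly. The whole path gives an operation $F$ taking $\hat{\mathbf z}$ to $-\hat{\mathbf z}$. It is a $\pi$ rotation about an unknown transverse axis. Whatever that axis is, $F^3=F^{-1}$ and

$$
F\,R(\theta\hat{\mathbf z})\,F^3=R(-\theta\hat{\mathbf z}).\tag{4}
$$

This is the paired adiabatic echo of magnetic resonance [18].

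Closed-barrier evolution can therefore be run in either direction. Running it forwards at $u=1$ and backwards at $u=-1$, or the reverse, shows that

$$
R(\tau\alpha\hat{\mathbf z}),\qquad \alpha=\delta_j(1,0)-\delta_j(-1,0)\in[2/\rho,\,2\rho],
$$

is efficient.

Let $\mathbf h_o$ be the field at $(u,b_c)=(1,1)$, and $\Delta\in[1/\rho,\rho]$ its $x$ component. The first leg gives an operation $V$ taking $\hat{\mathbf z}$ to the direction of $\mathbf h_o$. Traversing it backwards gives an operation $V'$ taking that direction to $\hat{\mathbf z}$. Hence $VFV'$ reverses $\mathbf h_o$, and the argument of (4) shows that $R(\tau\mathbf h_o)$ is efficient.

The unknown parameters are now removed one at a time, by the Fourier synthesis of Li, Pryor and Khaneja [19].

**Lemma 1.** *Let $\mathbf e$ be a fixed unit vector. Let $x$ and $\mathbf v$ depend on the qubit, with $|\mathbf v|\le3\rho$ and either $x=0$ or $1/\rho\le|x|\le2\rho$. Let $\gamma(x)$ be $\pm\operatorname{sgn}x$ or $1/x$, with $\gamma(0)=0$. If $R(\tau x\mathbf e)$ and $R(\tau\mathbf v)$ are efficient, so is $R(\tau\gamma(x)\,\mathbf e\times\mathbf v)$.*

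*Proof.* Extend $\gamma$ from the allowed values of $x$ to a smooth odd function of period $8\rho$, with derivatives polynomially bounded in $\rho$. Its sine series $\sum_\mu a_\mu\sin(\mu\omega x)$, with $\omega=\pi/4\rho$, has $\sum_\mu|a_\mu|\le C\rho^C$. Truncation after $m$ terms costs at most $C_\nu\rho^{C_\nu}m^{-\nu}$, for every $\nu$.

Let $\mathcal R_\phi$ be the rotation by $\phi$ about $\mathbf e$. Since $(\mathcal R_\phi-\mathcal R_{-\phi})\mathbf v=2\sin\phi\ \mathbf e\times\mathbf v$, we have, up to the truncation error,

$$
\gamma(x)\,\mathbf e\times\mathbf v=\tfrac12\sum_{\mu=1}^m a_\mu\big(\mathcal R_{\mu\omega x}-\mathcal R_{-\mu\omega x}\big)\mathbf v .\tag{5}
$$

Each term can be exponentiated with either sign, because

$$
R(t\,\mathcal R_\phi\mathbf v)=R(\phi\mathbf e)R(t\mathbf v)R(-\phi\mathbf e).
$$

Combine the terms with $m'$ steps of a Suzuki product formula of even order $\nu$ [20]. This uses at most $C_\nu mm'$ exponentials. For $m'\ge\Gamma$ its error is at most $C_\nu\Gamma^{\nu+1}/m'^{\,\nu}$, where $\Gamma=|\tau|\,|\mathbf v|\sum_\mu|a_\mu|$.

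Thus, for any $\eta'>0$, both $m$ and $m'$ can be bounded by a polynomial in $\rho+|\tau|$ times $\varepsilon^{-\eta'}$. Each factor has argument $O(m+\Gamma)$ and is needed to accuracy of order $\varepsilon/mm'$. Given $\eta$, first implement the factors with exponent $\eta/2$, and then take $\eta'$ small enough. The total duration has the required form. ∎

Four applications of the lemma give the following efficient generators.

| $\mathbf e$ | $x$ | $\mathbf v$ | $\gamma$ | new generator |
|---|---|---|---|---|
| $\hat{\mathbf z}$ | $\alpha$ | $\mathbf h_o$ | $\operatorname{sgn}x$ | $\Delta\hat{\mathbf y}$ |
| $\hat{\mathbf y}$ | $\Delta$ | $\alpha\hat{\mathbf z}$ | $\operatorname{sgn}x$ | $\alpha\hat{\mathbf x}$ |
| $\hat{\mathbf z}$ | $\alpha$ | $\alpha\hat{\mathbf x}$ | $1/x$ | $\hat{\mathbf y}$ |
| $\hat{\mathbf z}$ | $\alpha$ | $\hat{\mathbf y}$ | $-\operatorname{sgn}x$ | $\hat{\mathbf x}$ |

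The last two contain no device parameter, so by Euler's decomposition every fixed $G\in SU(2)$ is efficient. The gate is obtained with its correct sign in $SU(2)$. This matters because a sign depending on the $z_l$ would entangle neighbours.

Meanwhile, the closed qubits accumulate unknown phases from the shared lines and from each other. These must also be removed.

**Lemma 2.** *Any $G\in SU(2)$ can be applied to all working qubits of one class, with the identity on all others. The result holds up to a global phase and an error $\varepsilon$, in time at most $Cq^2\rho^C(N/\varepsilon)^\eta$.*

*Proof.* Every rotation is a commutator. If $G=R(\theta\mathbf e)$, set $G_1=R(\theta\mathbf e/2)$ and $G_2=R(\pi\mathbf e')$ with $\mathbf e'\perp\mathbf e$. Then

$$
G_1G_2G_1^{-1}G_2^{-1}=G,\qquad G_1G_1^{-1}G_2G_2^{-1}=1 .
$$

Do the same for the flip $\Phi=R(\pi\hat{\mathbf x})$. One fixed set of eight waveforms, played in different orders, now gives any of $1,\Phi,G,\Phi G$. Call such a sequence a *slot*.

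During a slot of class $c$ the closed qubits undergo

$$
D_c=\exp\Big[-\tfrac i2\int\!dt\,\Big(\sum_{j\notin c}\delta_jZ_j+\sum_{j<l;\ j,l\notin c}J_{jl}Z_jZ_l\Big)\Big].
$$

The integral does not depend on the order of the eight waveforms. So $D_c$ is the same in every slot of class $c$, whatever the crosstalk.

We cancel it by a variant of Hadamard refocusing [21]. Let $K$ be the least power of two with $K\ge q+2$. Assign to the classes distinct Walsh functions $\chi_c(r)=\pm1$ of period $K$, excluding $1$ and $(-1)^r$. They are orthogonal and satisfy $\chi_c(0)=1$. Put

$$
s_c(r)=\begin{cases}\chi_c(r),&0\le r\le K,\\ (-1)^r\chi_c(r),&K\le r\le2K.\end{cases}
$$

For $c\ne d$ and $e,e'\in\{0,1\}$,

$$
\sum_{r=1}^{2K}s_c(r-e)=0,\qquad\sum_{r=1}^{2K}s_c(r-e)\,s_d(r-e')=0 .\tag{6}
$$

The first sum, and the second with $e=e'$, vanish by orthogonality. For $e\ne e'$ the two halves of the second sum cancel.

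Run $2K$ rounds, each containing one slot per class in a fixed order that begins with the class to be rotated. In round $r$, class $c$ receives $\Phi$ if $s_c(r)\ne s_c(r-1)$, and $1$ otherwise. The very first slot also applies $G$, before any flip.

While $c$ is open in round $r$, another class $d$ carries the sign $s_d(r)$ if it precedes $c$, and $s_d(r-1)$ otherwise. By (6), every term in the exponent of $D_c$ cancels over the rounds. Each class is flipped an even number of times, and $G$ commutes with the closed-qubit evolution of its own slot. Only $G$ remains. Errors add over at most $N$ qubits and $2Kq$ slots. ∎

## IV. QUBIT COUPLING

By (A4), the bonds between two classes $c$ and $d$ form a matching. We now construct an operation on this matching that ignores the strengths of the bonds and leaves unmatched qubits alone.

**Lemma 3.** *For $|\theta|\le\pi$, the operation*

$$
\Lambda_{cd}(\theta)=\prod_{\text{bonds }jl,\ j\in c,\ l\in d}\exp\big(-i\theta\,\operatorname{sgn}(J_{jl})\,Z_jZ_l\big)\tag{7}
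$$

*can be applied, up to a global phase and an error $\varepsilon$, in time at most $C(q\rho)^C(N/\varepsilon)^\eta$.*

*Proof.* Let the array evolve with all barriers closed for $K$ equal intervals. Use Lemma 2 to conjugate interval $r$ by flips with the signs $\chi(r)$, but give class $d$ the pattern $\pm\chi_c$. All terms of (1) cancel except the bonds between $c$ and $d$. This produces $\prod\exp(-i\tau J_{jl}Z_jZ_l/2)$ for either sign of $\tau$.

For a qubit $j\in c$ this is $R(\tau x\hat{\mathbf z})$, where $x=J_{jl}z_l$ if $j$ has a partner $l\in d$, and $x=0$ otherwise. Apply the construction of Lemma 1 with $\mathbf e=\hat{\mathbf z}$, $\mathbf v=\hat{\mathbf x}$ and $\gamma=\operatorname{sgn}$. It factorises over the qubits of $c$, since every factor conserves the $z_l$. The result is $R(\tau\operatorname{sgn}(x)\hat{\mathbf y})$, which is the identity on unmatched qubits. Conjugation by a gate on class $c$ turns $\hat{\mathbf y}$ into $\hat{\mathbf z}$, giving (7) with $\theta=\tau/2$. ∎

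We call the operations of Lemmas 2 and 3 *layers*. Conjugating (7) by gates on the two classes replaces $ZZ$ by $XX$ or $YY$, and these gates cancel on unmatched qubits. For either sign,

$$
\exp\big[\mp\tfrac{i\pi}4(XX+YY+ZZ)\big]\propto\mathrm{SWAP}.\tag{8}
$$

A constant number of layers therefore exchanges the states across every existing bond between $c$ and $d$, and does nothing elsewhere. The unknown signs of the couplings drop out. The array undergoes an unknown permutation, but one which is exactly repeatable and is undone by reversing the sequence of swaps.

For Theorem 2 we need one qubit from each occupied cell. Call the lowest-numbered working site of a cell its *leader*. Leaders can be selected without being identified.

**Lemma 4.** *In the cell layout, $\Lambda_{cd}(\theta)$ and the swap (8) can be restricted to bonds between leaders, using a number of layers that depends only on $k$. Here the head counts as a leader.*

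*Proof.* Suppose rotations about $\mathbf e\in\{\hat{\mathbf x},\hat{\mathbf y}\}$ can be applied to a subset $S$ of class $c$. Denote them by $R_S$. Up to a phase, $\Lambda_{cd}(\pm\pi/2)$ applies $Z$ to every matched qubit. Consider

$$
R_S(\theta\mathbf e/2)\,\Lambda_{cd}(\pi/2)\,R_S(\theta\mathbf e/2)\,\Lambda_{cd}(-\pi/2).
$$

The two half rotations cancel on qubits that have a partner in $d$, and add on those that do not. Start with $S$ equal to the whole class $(c_0,i)$, and repeat the construction with $d=(c_0,i')$ for each $i'<i$. The remaining set $S$ consists exactly of the leaders in that class.

Next, $\Lambda_{cd}(\theta/2)\,\Phi_S\,\Lambda_{cd}(-\theta/2)\,\Phi_S^{-1}$ acts as $\Lambda_{cd}(\theta)$ on bonds with an end in $S$, and as the identity on the others. Doing this for both classes leaves only bonds between leaders. Equation (8) then applies as before. ∎

## V. ADDRESSING AND READOUT

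Let the *port* $P$ be the neighbour of the head in Theorem 1, or the leader of cell $(0,0)$ in Theorem 2. We have arbitrary gates on $A$, the swap of $A$ and $P$, and the gates $\exp(-i\theta\operatorname{sgn}(J_{AP})Z_AZ_P)$.

Suppose that $\Pi_0,\dots,\Pi_n$ are sequences of swaps, not involving the head, for which the sites

$$
v_i=\Pi_i^{-1}(P)
$$

are distinct. These sites form our register, although we do not know where they are. The sequence consisting of $\Pi_i$, the swap of $A$ and $P$, and $\Pi_i^{-1}$ exchanges the head with $v_i$ and restores everything else.

To apply a gate to $v_i$ and $v_{i'}$, move the first into the head and bring the second to the port with $\Pi_{i'}$. Apply the gate on $A$ and $P$, and undo the moves. If $J_{AP}>0$, any two-qubit gate needs only a constant number of the available operations on $A$ and $P$.

For initialisation, each register qubit is brought to the head, measured, flipped if necessary and returned. Final readout is the same without the flip. The evolution during a measurement is diagonal, so it affects neither task. The qubits outside the register may be in any state.

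The sign of $J_{AP}$ need not be known either. If it is negative, the waveform designed for a circuit $U$ performs

$$
Y^{\otimes(n+1)}\,\overline U\,Y^{\otimes(n+1)},
$$

where the bar denotes complex conjugation. Indeed, this transformation fixes one-qubit gates in $SU(2)$ and swaps, and reverses the sign of the $ZZ$ rotation. The statistics are then those of $U$ run on $|1\cdots1\rangle$ with all output bits complemented.

Use $v_0$ as a reference, and apply a CNOT from it to every data qubit both before and after the intended circuit. On input $|1\cdots1\rangle$, the first set of CNOTs resets the data to zero and the second complements the output. On input $|0\cdots0\rangle$ both sets do nothing. The data output therefore has the intended distribution for either sign.

It remains to find the $\Pi_i$ without knowing the array.

*Proof of Theorem 1.* Let $Q$ be the number of pairs of classes that exclude the head. In one random step, do nothing with probability $1/2$, and otherwise apply the swap (8) to a uniformly chosen pair of classes. Let the $\Pi_i$ be independent sequences of $t$ such steps.

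A marked qubit performs a lazy symmetric random walk, crossing each incident bond with probability $1/2Q$. Its transition matrix satisfies $0\le\mathsf P\le1$. A reversed sequence has the same distribution as the original, so the $v_i$ are independent samples from the distribution $f_t$ of this walk started at $P$. Two of them coincide with probability $\kappa_t=\sum_jf_t(j)^2$.

We bound $\kappa_t$ by the standard Nash argument. First,

$$
\kappa_t-\kappa_{t+1}=\langle f_t,(1-\mathsf P^2)f_t\rangle\ \ge\ \frac1{2Q}\sum_{\text{bonds}}\big(f_t(j)-f_t(l)\big)^2 .\tag{9}
$$

Suppose $\kappa_t\ge2/M$. We have $\max f_t\ge\kappa_t$, while fewer than $2/\kappa_t\le M$ sites have $f_t>\kappa_t/2$. Since the cluster is connected, $f_t$ falls by at least $\kappa_t/2$ along some path of at most $2/\kappa_t$ bonds. By Cauchy–Schwarz, the right side of (9) is at least $\kappa_t^3/16Q$. Hence $\kappa_t^{-2}$ grows by at least $1/8Q$ in that step. As $\kappa_t$ never increases,

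$$
\kappa_t\le\max\big\{2/M,\ \sqrt{8Q/t}\,\big\}.
$$

Take $t=\lceil8Q(n+1)^4/\varepsilon^2\rceil$. Then $\kappa_t\le\varepsilon/(n+1)^2$, and all the $v_i$ are distinct except with probability $\varepsilon/2$. The computation uses $O(gt)$ layers. Implementing each with error of order $\varepsilon/gt$ completes the proof. ∎

*Proof of Theorem 2.* Here we use the four-step swap cycle of chiral Floquet systems [22]. At cells with $x_1+x_2$ even, number the east, north, west and south directions $1,2,3,4$. At odd cells, give these numbers to west, south, east and north. The two ends of each lattice edge agree, and the numbers run anticlockwise at every cell.

Let $S_a$ swap the leaders across every edge numbered $a$ whose two cells are occupied. The edges numbered $a$ correspond to a fixed set of pairs of classes. By Lemma 4, $S_a$ therefore costs a number of layers depending only on $k$. Put $\Pi=S_4S_3S_2S_1$.

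Consider the plane graph formed by the cluster of occupied cells containing $(0,0)$, and follow the state initially at $P$. When it is at a given cell and $S_a$ comes next, represent it by the angular sector between directions $a-1$ and $a$ (modulo 4) at that cell.

If edge $a$ is absent, $S_a$ advances the marker to the next sector of the same cell. If it is present, $S_a$ slides the marker along the edge, on the same side of it, into the sector following $a$ at the other end. This is exactly the walk around the boundary of a face.

The initial sector is the south-east one at $(0,0)$, which lies outside the array. The marker therefore walks around the unbounded face. Because the graph is connected, it visits every vertex of that face before returning to its initial sector. By hypothesis these include a cell with $x_1=L$ or $x_2=L$.

Let $\ell$ be the length of the cycle of $\Pi$ through $P$. The round trip takes $4\ell$ steps and crosses at least $2L$ edges, so

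$$
\ell\ge L/2=n+1 .
$$

The choices $\Pi_i=\Pi^i$, for $0\le i\le n$, thus give distinct addresses.

Each gate, reset or readout costs $O(n)$ layers, for a total of $O(ng)$. Implement each with error of order $\varepsilon/ng$. Since $N=O(kn^2)$, Lemmas 2 and 3 give (2) after $\eta$ is rescaled.

Finally, suppose that $(0,0)$ is not joined to a far side. By planar duality [15], a self-avoiding chain of empty cells, with diagonal steps allowed, runs from the bottom edge to the left edge. It may consist of the corner cell alone. A chain of $m$ cells must start among the first $m$ cells of the bottom edge, so there are at most $m8^{m-1}$ candidates. The failure probability is at most

$$
\sum_{m\ge1}m\,8^{m-1}w^m=\frac{w}{(1-8w)^2},
$$

which proves (3). ∎

## VI. DISCUSSION

The dependence on $\rho$ is polynomial, which accommodates the very weak couplings that straggle and valley interference occasionally produce. Suppose that an open-barrier splitting, or the magnitude of a bond, falls below $t$ with probability $O(t^\beta)$ for some $\beta>0$. For an array with $O(N)$ bonds, a choice of $\rho$ of order $(N/\varepsilon)^{1/\beta}$ then meets the corresponding lower bounds everywhere, except with probability $\varepsilon$. The running time remains polynomial.

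Since a layer does not depend on the values of the parameters, they need only stay constant during that layer. Offset charges may change between layers without any recalibration, provided (A1)–(A4) continue to hold and the bonds keep their signs.

Our results are theorems about the Hamiltonian (1), and its idealisations are substantial. A mis-implanted site is covered only if it is inert or behaves as a two-level system satisfying (A1)–(A4). A site with uncontrolled internal dynamics is not covered. We also assume abrupt switching between waveform segments, a fully closed barrier and a finite coupling range.

An omitted Hamiltonian term of norm $h$ adds at most $hT$ to the error of a run of duration $T$. The lower bound on $|J_{jl}|$ is used only for pairs of classes that are deliberately coupled. Exponentially screened interactions can therefore be truncated at a range logarithmic in $NT/\varepsilon$ and handled with polylogarithmically many classes. An unscreened dipolar tail is beyond the present argument.

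The main omission is decoherence. We have not optimised the constants, and the waveforms would far exceed present charge-qubit coherence times. The scheme is not fault tolerant, and it does not improve the ion detector or speed up a slow donor pair. Combining it with error correction under global control [10,11] is the natural next problem.

To summarise, within this model a scalable implanted charge-qubit processor needs neither a complete array nor qubit-by-qubit calibration. One working readout qubit and a size-independent number of shared lines suffice at every yield above the percolation threshold, and at any positive yield when cells contain several sites. The same waveform serves every such chip, so the implantation outcome need never be measured.
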